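\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\title{Resilient Hamiltonicity of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\maketitle

\begin{abstract}
The random geometric graph $G_d(n,r)$ has $n$ random points of $[0,1]^d$ as vertices, two of them adjacent if their distance is at most $r$. Espuny D\'iaz, Lichev and Wesolek conjectured that, for $r$ a large constant times the connectivity threshold, it typically remains Hamiltonian whenever at most a $(1/2-\eps)$-fraction of the edges is deleted at each vertex. We determine the fraction that can be deleted, throughout the range $(\log n/n)^{1/d}\ll r\ll1$. It is a constant $\alpha_d$, given by an extremal problem about averages over unit balls, and below it all cycle lengths from a constant up to $n$ survive. We show that $\alpha_1=1/2$, but that $\alpha_d<1/2$ for every $d\ge2$, so the conjecture fails in all dimensions except the first. In fact $\alpha_d$ is exponentially small in $d$. On the torus the corresponding constant is also less than $1/2$ for every $d\ge2$, but it tends to $1/2$ as $d$ grows.
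\end{abstract}

\section{Introduction}

Once a graph is known to have some property, one would like to know how much damage the property can withstand. For Hamiltonicity of the complete graph the answer is Dirac's theorem: almost half of the edges may be deleted at every vertex, and no more. Here we answer the same question for random geometric graphs. The vertices of $G_d(n,r)$ are $n$ independent uniform points of $[0,1]^d$, and two of them are adjacent if their Euclidean distance is at most $r$. Replacing the cube by the torus $\R^d/\Z^d$ gives the graph $T_d(n,r)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

Degrees near the boundary of the cube are smaller than elsewhere, so it is natural to measure local resilience, a notion due to Sudakov and Vu \cite{SV}, in relative terms.

\begin{dfn}
A spanning subgraph $H$ of $G$ is a \emph{$\beta$-subgraph} if $\deg_H(v)\ge(1-\beta)\deg_G(v)$ for all $v$. The \emph{local resilience} of $G$ with respect to an increasing property is the supremum of those $\beta$ for which every $\beta$-subgraph has the property.
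\end{dfn}

In the standard random and pseudo-random models, Hamiltonicity has resilience $1/2+o(1)$. For $G(n,p)$ this was shown in \cite{SV} when $p\ge\log^4n/n$, and by Lee and Sudakov \cite{LS} when $p\gg\log n/n$. Montgomery \cite{Mo1} and Nenadov, Steger and Truji\'c \cite{NST} proved hitting time versions, and Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov \cite{DK} treated spectral expanders. Krivelevich, Lee and Sudakov \cite{KLS} showed that the same constant governs the presence of cycles of all lengths.

Random geometric graphs become Hamiltonian when $r$ has order $(\log n/n)^{1/d}$; see \cite{DMP,BBKMW}. Their resilience was studied by Espuny D\'iaz, Lichev and Wesolek \cite{ELW}. For $r\ge C(\log n/n)^{1/d}$ with $C$ large, they proved that a.a.s.\ every $(1/2-\eps)$-subgraph is connected and contains cycles of all lengths from a constant up to $2n/3$. For Hamiltonicity they obtained only a small positive constant depending on $d$, and conjectured that the truth is again $1/2$. They also posed a deterministic one-dimensional form of the conjecture, for powers of cycles, and Lang and Pfenninger \cite{LP} have announced an asymptotic solution of it. The case $d=1$ of our results is close to theirs, and we claim no priority for it. We know of no earlier work that decides the conjecture when $d\ge2$.

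To state the answer, rescale so that the radius is $1$. The torus then looks locally like $\Omega=\R^d$, and the cube like a part of the orthant $\Omega=[0,\infty)^d$. Let $N(x)$ be the set of points of $\Omega$ within distance $1$ of $x$, and let $Kf(x)$ be the average of $f$ over $N(x)$.

\begin{dfn}
A \emph{$\beta$-obstruction} in $\Omega$ is a pair of measurable functions $a,b:\Omega\to[0,1]$ of bounded support such that $a+b\le1$, $\int a>\int b$, and
\begin{equation}\label{obs}
Kb(x)\ge1-\beta\ \text{ whenever }a(x)>0,\qquad Ka(x)\le\beta\ \text{ whenever }a(x)+b(x)<1.
\end{equation}
Let $\alpha_d$ and $\alpha_d^*$ be the infimum of those $\beta$ for which a $\beta$-obstruction exists in $[0,\infty)^d$ and in $\R^d$, respectively.
\end{dfn}

One should think of $a$ and $b$ as the densities of disjoint vertex sets $A$ and $B$ with $|A|>|B|$. Condition \eqref{obs} says that one can afford to delete every edge at $A$ that does not go to $B$. Our main theorem says that there is no cheaper way to destroy Hamiltonicity.

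\begin{thm}\label{main}
Let $d\ge1$ and $(\log n/n)^{1/d}\ll r\ll1$. Then a.a.s.\ $G_d(n,r)$ has local resilience $\alpha_d+o(1)$, and $T_d(n,r)$ has local resilience $\alpha_d^*+o(1)$, with respect to Hamiltonicity.
\end{thm}

\begin{thm}\label{half}
We have $\alpha_1=\alpha_1^*=1/2$, and $\alpha_d\le\alpha_d^*<1/2$ for every $d\ge2$.
\end{thm}

Thus, for small radii, the conjecture is true when $d=1$ and false in every other dimension, even in the absence of a boundary. Neither restriction on $r$ can be dropped. Below the order $(\log n/n)^{1/d}$ there are isolated vertices, and for constant $r$ the answer can be different (see Section~\ref{conc}). We in fact prove a more general statement, Theorem~\ref{full}, which gives all cycle lengths from a constant up to $n$ as soon as $r\ge C(\log n/n)^{1/d}$.

We do not have closed forms for the two constants when $d\ge2$. We can show, however, that they behave in opposite ways as $d$ grows.

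\begin{thm}\label{high}
There is an absolute constant $c>0$ such that, for all $d$,
\[
\tfrac12(2\pi e)^{-d/2}\le\alpha_d\le e^{-cd},\qquad \alpha_d^*\ge\tfrac12-O\big(\sqrt d\,(2/e)^{d/2}\big).
\]
Moreover, $\alpha_2^*>0.43$.
\end{thm}

The starting point is the method of \cite{KLS} for long cycles. A random set of vertices inherits the degree condition, so a theorem about spanning subgraphs can be applied inside it. We use this step as in \cite{KLS} to prescribe the length of a cycle, and we use it twice more to prove Hamiltonicity itself. A random set serves as a reservoir of connecting vertices, and the classes of a random partition inherit a fractional perfect matching. These steps keep every error small in each region of space separately, so errors do not accumulate across the unboundedly many regions.

Several standard devices also enter. We use the absorbing method \cite{RRS}, with an odd cycle absorber of the kind found in \cite{KO,Mo2}, and we build paths from matchings between consecutive classes, as in \cite{FKL}. The observation that close points have many common neighbours is already behind the results of \cite{ELW}.

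Section~\ref{prelim} lists the tools that we quote. Section~\ref{props} develops the properties of geometric graphs from which Theorem~\ref{main} is derived in Section~\ref{pfmain}. Likewise, Section~\ref{avg} prepares the constructions used in Section~\ref{pfconst} to prove Theorems~\ref{half} and~\ref{high}. We close with some remarks and questions.

\medskip\noindent\textbf{Notation.} For vertex sets $A$ and $B$, $e(A,B)$ counts the ordered pairs of adjacent vertices in $A\times B$. The volume of the unit ball is $\omega_d$, and $v_0=2^{-d}\omega_d$. We write $\T=\R/2\pi\Z$, and $\hat f$ for the Fourier coefficients of a function on a power of $\T$. Except in the statement and proof of Theorem~\ref{high}, constants in $O(\cdot)$ may depend on $d$, but on nothing else. Logarithms are natural, and $n$ is large.

\section{Preliminaries}\label{prelim}

\subsection{Flows}

Both of the following lemmas are instances of standard facts about network flows \cite{Sch}. The first is the max-flow min-cut theorem.

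\begin{lemma}\label{cut}
Let $H$ be a graph on $V$ and let $c>0$. Suppose that $|A|\le|B|+c\,e(A,V\setminus B)$ for all $A,B\subset V$. Then there is a doubly stochastic matrix $(w(u,v))_{u,v\in V}$ with entries at most $c$ that vanishes on non-adjacent pairs.
\end{lemma}

The second is the integrality of flows with integer upper and lower capacities. To apply it, add one node for each block $Z$, and require at least $\lfloor(1-\zeta)|Z|\rfloor$ units to pass through that node.

\begin{lemma}\label{round}
Let each side of a bipartite graph be partitioned into blocks. If some fractional matching gives every vertex a weight in $[1-\zeta,1]$, then some matching misses at most $\zeta|Z|+1$ vertices of every block $Z$.
\end{lemma}

\subsection{Fourier analysis and number theory}

On $\R^d$ the operator $K$ multiplies $e^{iv\cdot x}$ by $\kappa(|v|)$, where $\kappa(t)=\Gamma(d/2+1)(2/t)^{d/2}J_{d/2}(t)$. The Bessel function $J_{d/2}$ is bounded by $1$ in absolute value and is positive on $(0,d/2]$. Its asymptotic expansion \cite{Wat} gives, for some $c_d>0$,
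\begin{equation}\label{bessel}
\kappa(t)=c_d\,t^{-s}\big(\cos(t-\varphi)+O(1/t)\big)\quad\text{as }t\to\infty,\qquad s=\frac{d+1}2,\quad \varphi=\frac{\pi s}2.
\end{equation}

We also need Kronecker's theorem \cite{HW} and a basic fact from Kummer theory \cite{Lang}.

\begin{thm}\label{kron}
If $x_1,\dots,x_m\in\R$ are linearly independent over $\mathbb Q$, then for every $t_0$ the points $(tx_1,\dots,tx_m)$ with $t\ge t_0$ are dense in $\T^m$.
\end{thm}

\begin{lemma}\label{kummer}
Let $F$ be a subfield of $\R$. If positive elements of $F$ are pairwise distinct modulo squares of $F$, then their square roots are linearly independent over $F$.
\end{lemma}

\subsection{Concentration}

The following form of the Chernoff inequality can be found in \cite[Chapter 2]{JLR}.

\begin{thm}\label{chernoff}
Let $S$ be a sum of independent random variables with values in $[0,b]$, or let $S$ be hypergeometric and $b=1$. If $M\ge\mathbb ES$ and $0<\delta\le1$, then $P(|S-\mathbb ES|\ge\delta M)\le2e^{-\delta^2M/(3b)}$.
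\end{thm}

For Theorem~\ref{high} we also use the Berry--Esseen theorem, and Hoeffding's inequality for sums of independent, uniformly subgaussian variables.

\section{Properties of random geometric graphs}\label{props}

In this section and the next, $X$ is the cube or the torus of side $L=1/r$, and edges have length at most $1$. We let $\Omega$ be the orthant or $\R^d$ accordingly, and write $\alpha$ for the corresponding constant $\alpha_d$ or $\alpha_d^*$. The sets $N(x)$ and the operator $K$ are defined in $X$ as in $\Omega$. For large $L$ we have $v_0\le\vol N(x)\le\omega_d$. Hence $|Kf(x)-Kf(y)|=O(|x-y|)$ whenever $0\le f\le1$.

We begin with a simple source of obstructions.

\begin{lemma}\label{trunc}
Let $a_0:\R^d\to[0,1]$ be measurable, and suppose that its average over $[0,M]^d$ tends to a limit greater than $1/2$ as $M\to\infty$. If $Ka_0(x)\le\beta$ whenever $a_0(x)>0$, then $\alpha_d\le\alpha_d^*\le\beta$. In particular, $\alpha_d\le\alpha_d^*\le1/2$.
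\end{lemma}

\begin{proof}
Put $P=[0,M]^d$, $P^+=[-1,M+1]^d$, $a=a_01_P$ and $b=(1-a)1_{P^+}$. On $P$ we have $Kb=1-Ka\ge1-Ka_0$. The inequality $a+b<1$ holds only outside $P^+$, where $Ka=0$. Finally, $\int a>\int b$ for large $M$. So $\alpha_d^*\le\beta$. Any obstruction in $\R^d$ can be translated deep into the orthant, which gives $\alpha_d\le\alpha_d^*$. For the last assertion, take $a_0$ to be a constant slightly above $1/2$.
\end{proof}

Next we show that below $\alpha$ there is not even an approximate obstruction in $X$.

\begin{lemma}\label{stable}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for all large $L$. No measurable $a,b:X\to[0,1]$ with $a+b\le1$, $\int a>0$ and $\int a\ge(1-\gamma)\int b$ satisfy \eqref{obs} with $\beta=\alpha-\eps$.
\end{lemma}

\begin{proof}
Suppose that $a,b$ is such a pair. We first enlarge $a$ and then localize.

Let $Z=\{a>0\}$ and $U=\{Kb\ge1-\alpha+2\eps/3\}$. There is $\delta=\delta(d,\eps)\in(0,1)$ such that $U$ contains every point within distance $\delta$ of $Z$. We claim that for each $x\in Z$, the integral of $1-a$ over the part of $U$ within distance $2$ of $x$ is at least some $c_1(d,\eps)>0$.

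If $N(x)\subset U$, the integral is at least $\int_{N(x)}b\ge v_0/2$. Otherwise $N(x)$ contains a point at distance more than $\delta$ from $Z$, and so, by continuity, a point $y$ at distance exactly $\delta/2$ from $Z$. The open ball of radius $\delta/2$ about $y$ in $X$ lies in $U\setminus Z$ and has volume at least $v_0(\delta/2)^d$. This proves the claim. Integrating it over $x\in Z$ gives $\int_U(1-a)\ge c_2\vol Z\ge c_2\int a$, where $c_2=c_2(d,\eps)>0$.

Now put
\[
a'=a+\tfrac\eps3(1-a)1_U,\qquad b'=b-\tfrac\eps3\,b\,1_U.
\]
Then $a'+b'\le1$, with equality exactly where $a+b=1$. Also $\{a'>0\}\subset U$, and neither function has changed by more than $\eps/3$. So $a',b'$ satisfy \eqref{obs} with $\beta'=\alpha-\eps/3$. If $\gamma$ is small enough, then $\int a'\ge(1+c_2\eps/3)\int a>(1+\gamma)\int b'$.

Choose $M$ with $(1+2/M)^d\le1+\gamma$, and assume that $L>M+4$. Average over all translates of the pair of boxes $P=[0,M]^d$ and $P^+=[-1,M+1]^d$, extending the functions by zero if $X$ is the cube. Since $M^d\int a'>(M+2)^d\int b'$, some translate satisfies $\int_Pa'>\int_{P^+}b'$. Let $a''=a'1_P$ and $b''=b'1_{P^+}$.

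The first condition in \eqref{obs} still holds with $\beta'$. For the second, suppose that $a''(x)+b''(x)<1$. If $x\notin P^+$, then $Ka''(x)=0$. If $x\in P^+$, then either $a'(x)+b'(x)<1$, or $a'(x)>0$ and so $Ka'(x)\le1-Kb'(x)$. In both cases $Ka''(x)\le Ka'(x)\le\beta'$.

The box of side $M+4$ concentric with $P$ does not wrap around the torus, and does not meet two opposite faces of the cube. After suitable reflections, $a'',b''$ is therefore a $\beta'$-obstruction in $\Omega$. This contradicts $\beta'<\alpha$.
\end{proof}

We now pass to finite point sets. Fix $\eps>0$, and let $\eta>0$ be small in terms of $d$ and $\eps$. Partition $X$ into congruent cubical \emph{cells} of side $h\in[\eta/2,\eta]$. Two points are \emph{near} if their distance is at most $3\sqrt d\,\eta$.

For $j\in\{1,2,3\}$, a finite set $V\subset X$ is \emph{$j$-uniform with density $D$} if every cell contains $(1\pm j\eta)m$ of its points, where $m=Dh^d$. We always assume that $L$ and $m$ are large in terms of $d,\eps,\eta$. The \emph{load} of a subset of $V$ is the largest number of its points in one cell. A set of load at most $\lambda m$ has $O(\lambda D)$ points within distance $2$ of any given point.

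For $S\subset V$, let $f_S$ take the value $|S\cap Q|/|V\cap Q|$ on each cell $Q$. If $x$ and $y$ are near, then the cells that meet $N(x)\cup N(y)$ without lying in $N(x)\cap N(y)$ have total volume $O(\eta)$. Consequently
\begin{equation}\label{count}
|S\cap N(y)|=D\int_{N(x)}f_S+O(\eta D),\qquad |V\cap(N(x)\cup N(y))|=D\vol N(x)+O(\eta D).
\end{equation}
Call a graph $H$ on $V$ \emph{$\eps$-heavy} if its edges have length at most $1$ and
\[
\deg_H(v)\ge(1-\alpha+\eps)D\vol N(v)\quad\text{for all }v\in V.
\]

\begin{lemma}\label{connect}
Let $V$ be $3$-uniform and let $H$ be $\eps$-heavy.
\begin{itemize}
\item[(a)] Any two near vertices have at least $\eps v_0D$ common neighbours.
\item[(b)] Let $U\subset V$ have load at most $\eta m$, and let $u\ne v$ be vertices with $|u-v|\le7$. Then $u$ and $v$ are joined by a path of even length $O(1/\eta)$ whose internal vertices avoid $U$ and lie within distance $|u-v|+2$ of $u$.
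\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u$ and $v$ be near. As $\alpha\le1/2$, their degrees add up to at least $(1+2\eps)D\vol N(u)-O(\eta D)$. By \eqref{count}, they have at most $D\vol N(u)+O(\eta D)$ neighbours altogether.

(b) Take a shortest sequence of cells from the cell of $u$ to that of $v$ in which consecutive cells share a face. It has $O(1/\eta)$ terms, all within distance $|u-v|+O(\eta)$ of $u$. Pick a vertex outside $U$ in each intermediate cell, and insert a new common neighbour between each two consecutive vertices. By (a), at least $\eps v_0D-O(\eta D)-O(1/\eta)>0$ choices are available each time.
\end{proof}

The last lemma of the section is where the exact value of $\alpha$ is used.

\begin{lemma}\label{frac}
Let $V$ be $3$-uniform and let $H$ be $\eps$-heavy. Then there is a doubly stochastic matrix indexed by $V$ that vanishes on non-adjacent pairs and has entries at most $c=2/(\eps v_0D)$.
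\end{lemma}

\begin{proof}
Choose $A,B\subset V$ maximizing $|A|-|B|-c\,e(A,V\setminus B)$. By Lemma~\ref{cut} we may suppose that the maximum is positive. Replacing $A,B$ by $A\setminus B,\,B\setminus A$ preserves $|A|-|B|$, and
\[
e\big(A\setminus B,V\setminus(B\setminus A)\big)=e(A\setminus B,V\setminus B)+e(A\cap B,A\setminus B)\le e(A,V\setminus B).
\]
So we may take $A$ and $B$ to be disjoint.

By maximality, a vertex of $A$ has at most $1/c$ neighbours outside $B$, or we would remove it from $A$. A vertex outside $A\cup B$ has at most $1/c$ neighbours in $A$, or we would add it to $B$. Thus $N(v)$ contains at least $(1-\alpha+\eps/2)D\vol N(v)$ points of $B$ if $v\in A$, and at least as many points of $V\setminus A$ if $v\notin A\cup B$.

A cell on which $f_A>0$ contains a vertex of the first kind, and a cell on which $f_A+f_B<1$ contains one of the second kind. By \eqref{count}, the pair $f_A,f_B$ satisfies \eqref{obs} with $\beta=\alpha-\eps/3$. Since $|A|>|B|$, we have $\int f_A>0$ and $\int f_A\ge(1-6\eta)\int f_B$. For small $\eta$ this contradicts Lemma~\ref{stable}.
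\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

The main work is in the following deterministic statement.

\begin{lemma}\label{ham}
Given $\eps>0$ and a sufficiently small $\eta>0$, there is $C_0$ such that the following holds for large $L$. If $V$ is $2$-uniform with $m\ge C_0\log|V|$, then every $\eps$-heavy graph $H$ on $V$ is Hamiltonian.
\end{lemma}

\begin{proof}
Choose $\rho>0$ small in terms of $d,\eps,\eta$, then an integer $q$ large in terms of $\rho$, and finally $C_0$ large. Each random choice below must satisfy $O(q|V|^2)$ conditions. By Theorem~\ref{chernoff}, each condition fails with probability at most $|V|^{-3}$, so a suitable choice exists.

\step{The reservoir.} Put each vertex into $R$ independently with probability $\rho$. By Lemma~\ref{connect}(a), we can choose $R$ so that every cell contains between $\rho m/2$ and $2\rho m$ of its vertices, and any two near vertices have at least $\rho\eps v_0D/2$ common neighbours in $R$.

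\step{Absorbers.} For each $v\in R$ we construct two paths with the same ends. One avoids $R$, and the vertex set of the other consists of $v$ and the vertices of the first. Throughout, $U$ is the union of $R$ and the vertices selected so far, and all new vertices are taken outside $U$.

Choose a neighbour of $v$ and join it to $v$ by Lemma~\ref{connect}(b). This gives an odd cycle $v\,w_1\cdots w_{2k}$ with $k=O(1/\eta)$, lying within distance $3$ of $v$. For $2\le i\le k$, use the same lemma to join $w_i$ to $w_{2k+2-i}$ by a path $S_i$. Let $S_1=\{w_1\}$ and $S_{k+1}=\{w_{k+1}\}$.

Regard $w_{2k}\,v\,w_1$ as a single edge. The resulting even cycle splits into two perfect matchings. For each $i\le k$, each matching contains exactly one of the two cycle edges between $S_i$ and $S_{i+1}$. Hence each matching, together with the $S_i$, forms a path from $w_1$ to $w_{k+1}$. Exactly one of the two paths passes through $v$, as required.

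For each cell $Q$, take the paths avoiding $R$ that belong to the vertices of $R\cap Q$, and concatenate them by Lemma~\ref{connect}(b) into one path $P_Q$. Any subset of $R\cap Q$ can be inserted into $P_Q$ without changing its ends.

In this construction each $v\in R$ accounts for $O(\eta^{-2})$ selected vertices, all within distance $13$ of $v$. So the load of $U$ never exceeds $O(\rho\eta^{-d-2})m\le\eta m$. This justifies all the applications of Lemma~\ref{connect}(b).

\step{Covering by paths.} Let $V'$ consist of the vertices outside $R$ and outside all the $P_Q$. Then $V'$ is $3$-uniform and $H[V']$ is $\eps/2$-heavy. Let $w$ be the matrix given for $H[V']$ by Lemma~\ref{frac}.

Assign the vertices of $V'$ independently and uniformly to classes $V_1,\dots,V_q$. As the entries of $w$ are $O(1/(\eps D))$, we can choose the partition so that every class has load at most $2m/q$ and
\[
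\sum_{u\in V_i}w(v,u)=\frac{1\pm1/q}q,\qquad \sum_{u\in V_i}w(u,v)=\frac{1\pm1/q}q\qquad(v\in V',\ 1\le i\le q).
\]
The restriction of $qw/(1+1/q)$ to $V_i\times V_{i+1}$ is then a fractional matching with all vertex weights in $[1-2/q,1]$. By Lemma~\ref{round}, there is a matching between $V_i$ and $V_{i+1}$ that misses at most $4m/q^2+1$ vertices of either class in each cell.

The union of these $q-1$ matchings partitions $V'$ into paths. If a one-vertex path is counted as having two ends, the number of ends in a cell is at most
\[
2\cdot\frac{2m}q+2(q-1)\Big(\frac{4m}{q^2}+1\Big)\le\frac{13m}q.
\]

\step{Joining the paths.} Form a multigraph whose vertices are the cells. For each path of the last step and each $P_Q$, it has one edge, possibly a loop, joining the cells that contain the two ends. Fix a spanning tree of the graph in which two cells are adjacent if they share a face. Working inwards from the leaves, add one or two copies of every tree edge so that all degrees become even. Represent each added copy by its own vertex of $R$, chosen in one of its two cells and viewed as a one-vertex path. This takes at most $4d$ vertices from each cell.

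An Euler tour of the multigraph arranges all our paths cyclically, so that the last vertex of each is near the first vertex of the next. Each cell now contains at most $13m/q+O(\eta^{-d})\le14m/q$ ends. Go through the consecutive pairs of ends, and join each pair by an unused common neighbour in $R$. When we treat an end $x$, every used vertex of $R$ adjacent to $x$ is itself an end, or was used for an end within distance $2$ of $x$. There are $O(D/q)<\rho\eps v_0D/2$ such vertices, so the process never gets stuck.

We obtain a cycle that covers $V\setminus R$ and contains every $P_Q$. Inserting the unused vertices of $R$ into the paths $P_Q$ turns it into a Hamilton cycle.
\end{proof}

We can now prove Theorem~\ref{main} in the following stronger form.

\begin{thm}\label{full}
For all $d\ge1$ and $0<\eps<1$ there are $C$, $t_0$ and $r_0>0$ such that, if $C(\log n/n)^{1/d}\le r\le r_0$, then $G=G_d(n,r)$ a.a.s.\ has both of the following properties.
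\begin{itemize}
\item[(i)] Every $(\alpha_d-\eps)$-subgraph of $G$ contains a cycle of length $t$ for all $t_0\le t\le n$.
\item[(ii)] Some $(\alpha_d+\eps)$-subgraph of $G$ has neither a Hamilton cycle nor a perfect matching.
\end{itemize}
The same holds for $T_d(n,r)$, with $\alpha_d^*$ in place of $\alpha_d$.
\end{thm}

\begin{proof}
Choose $\eta$ small enough for the preceding lemmas to apply with $\eps/4$, and rescale to $X$. The density of the vertex set $V$ is $D=nr^d\ge C^d\log n$. For large $C$, Theorem~\ref{chernoff} shows that $V$ is a.a.s.\ $1$-uniform. By \eqref{count}, every $(\alpha-\eps)$-subgraph $H$ is then $\eps/2$-heavy. Fix such an $H$, and let $\delta=\eta/4$.

\step{Short and Medium Length Cycles.} Let $t_0\le t\le\delta n$ and $k=\lfloor(t-1)/2\rfloor$. If $t$ is odd, let $u,v$ be the ends of an edge of $H$. If $t$ is even, let them be two vertices of one cell.

We describe a walk of $k$ steps from the cell of $u$ to the cell of $v$, where a step either stays put or moves to a cell sharing a face. Its final part is a shortest walk between the two cells. This has $k_0=O(1/\eta)$ steps, and we take $t_0$ large enough that $k>k_0$. Its initial part goes around a tree of $j$ cells containing the cell of $u$, with $j$ as large as possible subject to $2(j-1)\le k-k_0$. The remaining steps stay put, and are spread evenly over this tree. Unless the tree contains all the cells, at most one such step is needed. So each cell is visited at most $2\delta m+O(1)\le\eta m$ times.

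Choose distinct vertices $u=x_0,x_1,\dots,x_k=v$ in the successive cells of the walk. Insert a new common neighbour between each $x_i$ and $x_{i+1}$. Only $O(\eta D)$ candidates are excluded at any step, so Lemma~\ref{connect}(a) allows this. Close the path by the edge $uv$ if $t$ is odd, and by one more common neighbour if $t$ is even. The resulting cycle has length $t$.

\step{Long Cycles.} Let $\delta n\le t\le n$, and let $V^*$ be a uniformly random $t$-element subset of $V$. The number of its points in a cell, and the number of neighbours of a given vertex in it, are hypergeometric. For large $C$, Theorem~\ref{chernoff} gives a choice of $V^*$ that is $2$-uniform with density $Dt/n$ and for which $H[V^*]$ is $\eps/4$-heavy. By Lemma~\ref{ham}, $H[V^*]$ is Hamiltonian. This proves (i).

\step{Destroying Hamiltonicity.} Fix a $\beta$-obstruction $a,b$ in $\Omega$ with $\beta=\alpha+\eps/2$. If $r_0$ is small, it can be placed in $X$, at a corner in the case of the cube, so that \eqref{obs} still holds. Independently put each vertex $x$ into $A$ with probability $a(x)$, into $B$ with probability $b(x)$, and otherwise into neither. The sizes of $A$ and $B$ are binomial with means $D\int a$ and $D\int b$, so a.a.s.\ $|A|>|B|$.

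Delete every edge with one end in $A$ and the other outside $B$. Vertices of $B$ lose nothing. Condition on the position and the label of a vertex $v\notin B$. Its original degree is binomial with mean $(1-1/n)D\vol N(v)$. By \eqref{obs}, the number of edges it loses is binomial with mean at most $\beta D\vol N(v)$. For large $C$, Theorem~\ref{chernoff} and a union bound show that a.a.s.\ no vertex loses more than an $(\alpha+\eps)$-fraction of its edges. In the remaining graph all neighbours of $A$ lie in the smaller set $B$, which proves (ii).
\end{proof}

\section{Properties of averages over balls}\label{avg}

In view of Lemma~\ref{trunc}, Theorem~\ref{half} calls for a pattern of density above $1/2$ whose own points all see a density below $1/2$. We will use thin stripes. The frequencies of straight stripes are multiples of a single vector, so the values of $\kappa$ on them are tied to one another. Bending the stripes spreads the Fourier transform over frequencies of rationally independent lengths, on which $\kappa$ can be tuned separately. The first two lemmas provide the bending and the independence.

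For a smooth function $f$ on $\T^N$, let $P_qf(z)$ be its average over the finite set $z+(2\pi/q)\Z^N$. The operator $P_q$ retains exactly those Fourier modes $j\in\Z^N$ whose coordinates are all divisible by $q$.

\begin{lemma}\label{bend}
For all $k_0\ge2$ and $\delta>0$ there are $N$ and a smooth $\psi:\T^N\to\R$ such that $\|P_qe^{ik\psi}\|_\infty\le\delta$ whenever $2\le q\le|k|\le k_0$.
\end{lemma}

\begin{proof}
Let $\psi_0(z_1,z_2)=(\cos z_1+\cos z_2+\cos(z_1+z_2))/(3k_0)$. We claim that $\psi_0$ is not constant on any set $z+(2\pi/q)\Z^2$. Regard its restriction as a function on $(\Z/q\Z)^2$. If $q\ge3$, this is a combination of six distinct nontrivial characters with nonzero coefficients. If $q=2$, it is a combination of three distinct nontrivial characters, with coefficients proportional to $\cos z_1$, $\cos z_2$ and $\cos(z_1+z_2)$. These cannot all vanish, which proves the claim.

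Since $|k\psi_0|\le1$, the function $e^{ik\psi_0}$ is not constant on these sets either. By compactness, $\|P_qe^{ik\psi_0}\|_\infty<1$ for each of the finitely many pairs $k,q$. Now take $\psi(z)=\sum_{l\le N/2}\psi_0(z_{2l-1},z_{2l})$ with $N$ even. Then $P_qe^{ik\psi}$ is a product of $N/2$ such factors, so any large $N$ works.
\end{proof}

\begin{lemma}\label{indep}
Let $\xi\in\R^N$ have algebraically independent coordinates, and put $\ell(k,j)=\sqrt{k^2+(j\cdot\xi)^2}$. Given real numbers $\sigma_1,\sigma_2,\dots$, there is a sequence of $t\to\infty$ along which $t\,\ell(k,j)\to\sigma_k$ in $\T$, for all $k\ge1$ and $j\in\Z^N$ with $\gcd(k,j)=1$.
\end{lemma}

\begin{proof}
Consider these pairs $(k,j)$, identifying $j$ with $-j$. The pair $(1,0)$ gives $\ell^2=1$. For the others, the $\ell(k,j)^2$ are irreducible elements of the polynomial ring $\mathbb Q[\xi]$, no two of them proportional. So all these numbers are distinct modulo squares of $\mathbb Q(\xi)$. By Lemma~\ref{kummer}, the $\ell(k,j)$ are linearly independent over $\mathbb Q$. Apply Theorem~\ref{kron} to larger and larger finite subfamilies.
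\end{proof}

The third lemma is needed for Theorem~\ref{high}. It compares a ball near the corner of the orthant with a product measure. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\chi(x)=e^{-x^2/8}$. For $x\in[0,\infty)^d$ and $\theta>0$, let $\nu_{x,\theta}$ be the probability measure on the orthant with density proportional to $e^{-\theta|y-x|^2/2}$.

\begin{lemma}\label{gauss}
Let $d$ be large, let $x\in[0,\infty)^d$, and let $Y$ be a uniform point of the orthant within distance $\sqrt d$ of $x$. There is $\theta\in[1/2,1]$ such that $\nu=\nu_{x,\theta}$ satisfies
\begin{itemize}
\item[(a)] $1-\theta\le\frac1d\sum_i\chi(x_i)$, and $0\le\mathbb E_\nu(y_i-x_i)\le2\chi(x_i)$ for all $i$;
\item[(b)] $P(Y\in E)\le e^{\sqrt d}\,\nu(E)$ for every measurable set $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z=y-x$, $t_i=\sqrt\theta\,x_i$ and $p_i=\phi(t_i)/\Phi(t_i)\le2\phi(t_i)$. Under $\nu$ the $z_i$ are independent truncated normal variables, with
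\[
\mathbb Ez_i=p_i/\sqrt\theta,\qquad \mathbb Ez_i^2=(1-t_ip_i)/\theta.
\]
As $0\le t_ip_i<1/2$, continuity gives $\theta\in[1/2,1]$ with $\mathbb E|z|^2=d$. For this value, $1-\theta=\frac1d\sum_it_ip_i$. Since $t_i^2\ge x_i^2/2$, we have $t_ip_i\le\chi(x_i)$ and $p_i/\sqrt\theta\le2\chi(x_i)$. This gives (a).

The variables $z_i^2$ have variances bounded away from zero and bounded third moments. By the Berry--Esseen theorem, $\nu(d-\sqrt d\le|z|^2\le d)\ge c_0$ for an absolute constant $c_0>0$. Write the density of $\nu$ as $Z^{-1}e^{-\theta|z|^2/2}$. The range of $Y$ then has volume at least $c_0Ze^{\theta(d-\sqrt d)/2}$, while its intersection with $E$ has volume at most $\nu(E)Ze^{\theta d/2}$. Dividing gives (b).
\end{proof}

\section{Proofs of Theorems \ref{half} and \ref{high}}\label{pfconst}

\begin{proof}[Proof of Theorem \ref{half}]
By Lemma~\ref{trunc}, it suffices to prove that $\alpha_1\ge1/2$ and that $\alpha_d^*<1/2$ for $d\ge2$.

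\step{Dimension One.} This is a continuous form of the local majority problem studied by Fishburn, Hwang and Lee \cite{FHL} and by Woodall \cite{Wo}. Suppose that $a,b$ is a $1/2$-obstruction in $[0,\infty)$. By continuity, $Kb\ge1/2$ on the compact set $Z=\overline{\{a>0\}}$. Let $x_1=\max Z$, and let $x_{j+1}$ be the largest point of $Z$ not exceeding $x_j-1$, for as long as there is one.

The intervals $I_j=(x_j-1,x_j]\cap[0,\infty)$ cover $Z$, and the intervals $I_j'=(x_j,x_j+1]$ are disjoint. Moreover,
\[
\int_{I_j}b+\int_{I'_j}b\ge\frac{|I_j|+1}2\ge|I_j|,\qquad\text{so}\qquad\int_{I_j}a\le|I_j|-\int_{I_j}b\le\int_{I'_j}b.
\]
Summing over $j$ gives $\int a\le\int b$, a contradiction.

\step{The Profile of the Stripes.} From now on $d\ge2$, and $s,\varphi$ are as in \eqref{bessel}. Let $u(y)=2\cos y+\cos2y$ and $I=\{y\in\T:\cos y\le1/3\}$. Then $u\le-1/9$ on $I$, and $I$ occupies more than half of $\T$. The first and second Fourier coefficients of $1_I$ are nonzero. Approximating $1_I$, we obtain a smooth even function $g:\T\to[0,1]$, supported in $I$, with $\hat g(0)>1/2$ and $\hat g(1),\hat g(2)\ne0$.

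Put $w_1=\lambda/\hat g(1)$, $w_2=\lambda/(2\hat g(2))$ and $w_k=0$ for $k\ge3$. Here $\lambda>0$ is so small that $|w_k|\le k^{-s}$ for all $k$. Choose $\sigma_k$ with $k^{-s}\cos(\sigma_k-\varphi)=w_k$. Note that
\begin{equation}\label{target}
\sum_{k\ne0}w_{|k|}\,\hat g(k)e^{iky}=\lambda u(y).
\end{equation}

\step{Bending the Stripes.} Let $\psi:\T^N\to\R$ be a smooth function, to be chosen shortly, and put $F(y,z)=g(y+\psi(z))$. Its Fourier series converges absolutely, and its only term with $k=0$ is the constant $\hat g(0)$. For $k\ne0$ and a positive divisor $q$ of $k$, let $\tau(k,q)=\cos(q\sigma_{|k|/q}-\varphi)$. Define
\begin{equation}\label{Psi}
\Psi(y,z)=\sum_{k\ne0}\ \sum_{j\in\Z^N}|k|^{-s}\,\tau\big(k,\gcd(k,j)\big)\,\hat F(k,j)\,e^{i(ky+j\cdot z)}.
\end{equation}

By M\"obius inversion, $|k|^{-s}\tau(k,q)=\sum_{q'\mid q}c_{k,q'}$ for certain numbers with $|c_{k,q'}|\le|k|$ and $c_{k,1}=w_{|k|}$. Therefore
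\[
\Psi(y,z)=\sum_{k\ne0}\hat g(k)e^{iky}\sum_{q\mid k}c_{k,q}\,P_qe^{ik\psi}(z).
\]
By \eqref{target}, the terms with $q=1$ add up to $\lambda u(y+\psi(z))$. The other terms contribute at most
\[
\sum_{|k|\ge2}k^2|\hat g(k)|\max_{q\mid k,\ q>1}\|P_qe^{ik\psi}\|_\infty .
\]
Each norm is at most $1$, and $\sum_kk^2|\hat g(k)|<\infty$. So we can choose $k_0$, independently of $\psi$, such that the terms with $|k|>k_0$ total at most $\lambda/100$. Then Lemma~\ref{bend} gives a $\psi$ for which the terms with $|k|\le k_0$ also total at most $\lambda/100$. For this $\psi$,
\begin{equation}\label{neg}
\Psi\le-\lambda/12\quad\text{wherever }F>0.
\end{equation}

\step{Placing the Stripes in Space.} Let $\xi\in\R^N$ have algebraically independent coordinates, and let $\Psi_\xi$ be given by \eqref{Psi} with $\ell(k,j)^{-s}$ in place of $|k|^{-s}$. By dominated convergence, $\Psi_\xi\to\Psi$ uniformly as $\xi\to0$. Fix $\xi$ with $\|\Psi_\xi-\Psi\|_\infty\le\lambda/24$.

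For $t>0$ define $a_t(x)=F(tx_1,tx_2\xi)$ on $\R^d$. This is where we use $d\ge2$. The mode $(k,j)$ of $a_t$ has a frequency of length $t\,\ell(k,j)$, so
\[
Ka_t(x)-\hat g(0)=\sum_{k\ne0}\sum_j\kappa\big(t\,\ell(k,j)\big)\hat F(k,j)\,e^{it(kx_1+(j\cdot\xi)x_2)}.
\]
Let $t\to\infty$ along the sequence from Lemma~\ref{indep}. If $\gcd(k,j)=q$, then $\ell(k,j)=q\,\ell(|k|/q,j/q)$, and hence $\cos(t\,\ell(k,j)-\varphi)\to\tau(k,q)$. Since $\ell(k,j)\ge1$, formula \eqref{bessel} and dominated convergence show that
\[
c_d^{-1}t^s\big(Ka_t(x)-\hat g(0)\big)-\Psi_\xi(tx_1,tx_2\xi)\to0
\]
uniformly in $x$. By \eqref{neg}, there are therefore $t$ and $\delta>0$ such that $Ka_t\le\hat g(0)-\delta$ wherever $a_t>0$.

The average of $a_t$ over a period in $x_1$ is exactly $\hat g(0)$. Choose $p\in(1/2,\hat g(0))$ so close to $1/2$ that $\beta=p(1-\delta/\hat g(0))<1/2$. The function $a_0=p\,a_t/\hat g(0)$ takes values in $[0,1]$ and has mean $p$. It satisfies $Ka_0\le\beta$ wherever it is positive. Lemma~\ref{trunc} now gives $\alpha_d^*\le\beta<1/2$.
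\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
We treat the three bounds in turn.

\step{The Torus.} We argue as in Hoffman's eigenvalue bound. Let $\lambda_d=-\min\kappa$, and let $a,b$ be a $\beta$-obstruction in $\R^d$. By Plancherel's theorem and $|a-b|\le a+b\le1$,
\[
4(1-\beta)\int a\le4\langle a,Kb\rangle=\langle a+b,K(a+b)\rangle-\langle a-b,K(a-b)\rangle\le(1+\lambda_d)\int(a+b).
\]
As $\int b<\int a$, this gives $\alpha_d^*\ge(1-\lambda_d)/2$. The function $\kappa(t)$ can be negative only for $t>d/2$. Hence $\lambda_d\le\Gamma(d/2+1)(4/d)^{d/2}=O(\sqrt d\,(2/e)^{d/2})$. For $d=2$ the minimum of $2J_1(t)/t$ is $-0.1322\ldots$, so $\alpha_2^*>0.43$.

\step{The Cube, Lower Bound.} Let $\beta=\frac12(2\pi e)^{-d/2}\le d^{-d/2}/(2\omega_d)$, and suppose that $a,b$ is a $\beta$-obstruction. Tile the orthant by cubes of diameter $1$. If $a(x)>0$ at a point $x$ of a tile $Q$, then $Q\subset N(x)$, and so $\int_Q(1-b)\le\beta\omega_d\le\frac12\vol Q$. Thus $\int_Qa\le\int_Qb$ for every tile, a contradiction.

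\step{The Cube, Upper Bound.} Since $\alpha_d\le1/2$, we may assume that $d$ is large. Rescale so that the balls have radius $\sqrt d$. The idea is that a random step from a typical point leaves unusually few coordinates close to zero.

We have $\int_0^\infty\phi/\Phi=\log2<0.7$. So we can fix $\delta>0$ and $\theta_0\in(1/2,1)$ such that
\[
p(x)=\frac{\phi\big(\sqrt{\theta_0}\,\max(x-\delta,0)\big)}{\Phi(\sqrt{\theta_0}\,x)}\qquad\text{satisfies}\qquad\int_0^\infty p<0.7.
\]
Note that $0\le p\le1$ on $[0,\infty)$, and that $\nu_{x,\theta}(y_i\le\delta)\le\delta p(x_i)$ whenever $\theta_0\le\theta\le1$. Let $M$ be a large constant. Let $W$ be the set of $x\in[0,\infty)^d$ with
\[
\sum_i\chi(x_i)\le\frac{3d}M,\qquad\sum_ip(x_i)\le\frac{0.75\,d}M,\qquad|\{i:x_i\le\delta\}|\ge\frac{0.9\,\delta d}M.
\]
Writing $\Sigma(x)=\sum_ix_i$, define two disjoint bounded subsets of the orthant by
\[
A=\{x\in W:\Sigma(x)\le Md\},\qquad B=\{x\notin W:\Sigma(x)\le Md+7d/M\}.
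\]

To compare their volumes, let the $x_i$ be independent exponential variables with mean $M$, so that $x$ has density $M^{-d}e^{-\Sigma(x)/M}$. The three quantities defining $W$ have means at most $2.51d/M$, at most $0.7d/M$, and between $0.95\delta d/M$ and $\delta d/M$, respectively. By Theorem~\ref{chernoff}, $P(x\notin W)\le6e^{-c_1d/M}$ with $c_1>0$ independent of $M$. By the central limit theorem, $M(d-\sqrt d)\le\Sigma(x)\le Md$ with probability at least $1/3$. Hence
\[
\vol A\ge\tfrac14M^de^{d-\sqrt d},\qquad\vol B\le6M^de^{d+7d/M^2-c_1d/M}.
\]
Fix $M$ with $M>14/c_1$ and $3/M<1-\theta_0$. Then $\vol A>\vol B$ for large $d$.

Now take any $x$ in the orthant, and let $Y,\theta,\nu$ be as in Lemma~\ref{gauss}. By part (b) of that lemma, an event whose $\nu$-probability is exponentially small in $d$ is also exponentially unlikely for $Y$. Combining part (a) with the Chernoff and Hoeffding inequalities, we see that each of the following holds with probability at least $1-e^{-c_2d}$, where $c_2>0$ is absolute.
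\begin{itemize}
\item For every $x$, we have $\Sigma(Y)\ge\Sigma(x)-7d/M$, because all the drifts $\mathbb E_\nu(y_i-x_i)$ are nonnegative.
\item If $x\in W$, then $\Sigma(Y)\le\Sigma(x)+7d/M$, because the total drift is at most $6d/M$.
\item If $x\in W$, then $Y\notin W$. Indeed $\theta\ge\theta_0$, so the $\nu$-expectation of $|\{i:y_i\le\delta\}|$ is at most $0.75\,\delta d/M$.
\end{itemize}
If $x\in A$, the last two statements give $Y\in B$. If $x\notin A\cup B$, then either $x\in W$ or $\Sigma(x)>Md+7d/M$. The third or the first statement, respectively, gives $Y\notin A$. After rescaling, $1_A,1_B$ is therefore a $2e^{-c_2d}$-obstruction.
\end{proof}

\section{Concluding Remarks}\label{conc}

\subsection{Large radius}

The assumption that $r$ is small is needed even when $d=1$. Take $r=10/17$, so that after rescaling the points lie in $[0,1.7]$. Let $B=[0.45,1.25]$, and let $A$ be the rest of the interval. Then $A$ is longer than $B$, while $B$ occupies at least $55$ percent of $N(x)$ for every $x\in A$. Deleting the edges inside $A$ shows that the local resilience is a.a.s.\ at most $0.45+o(1)$.

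\subsection{Perfect matchings}

The two parts of Theorem~\ref{full} show that, for even $n$, the constants $\alpha_d$ and $\alpha_d^*$ also give the local resilience with respect to perfect matchings. Connectivity has resilience $1/2$ in every dimension \cite{ELW}. So for $d\ge2$ it is strictly cheaper to destroy all perfect matchings than to disconnect the graph. In $G(n,p)$ with $p\gg\log n/n$ the two costs are asymptotically equal.

\subsection{Open Problems}

The proof of Theorem~\ref{half} gives no useful estimate for the gap below $1/2$. For the two-dimensional torus we know only that $0.43<\alpha_2^*<1/2$, and it would be interesting to identify an extremal pattern. Theorem~\ref{high} shows that $\alpha_d<\alpha_d^*$ for large $d$. Does the boundary already make a difference when $d=2$? Finally, does $\alpha_d^{1/d}$ converge, and if so, to what?

\end{document}
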